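\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
\large\bf Exact asymptotics for quantum billiards in multidimensional models with forms
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Wheeler-DeWitt (WDW) equation for the $(n+1)$-dimensional Bianchi-I model with forms is studied without replacing its exponential walls by infinite ones. For the conformally covariant equation the leading asymptotics near the singularity is found for all solutions with square-integrable data. Every normalizable decaying billiard mode is shown to be the asymptotics of an exact solution. No growing billiard mode has this property, since the true limiting profile obeys a reflection law at the walls which contains a $\Gamma$-function of the distance and depends on the charges. A necessary and sufficient condition for the vanishing of exact wave functions at the singularity is obtained. For the semi-quantum equation the convergence to the Dirichlet billiard is proved with error estimates. The results are applied to the $9$-dimensional billiard for $D=11$ and to the $2$-dimensional billiard for $D=4$.
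\end{abstract}

\section{Introduction}

This paper is devoted to the quantum billiard description of cosmological models with spatial sections $\R^n$, $n\ge3$. In that description the exponential potential of the WDW equation is replaced near the singularity by infinite walls. We ask whether solutions of the original equation behave as this replacement predicts.

The classical billiard was introduced by Chitre \cite{Chit} as a picture of the BKL oscillations \cite{BKL}. Its versions for models with forms were developed in \cite{IMb1,DHN}.

Quantum billiards with Dirichlet walls appear in \cite{Mis,IMb0,KKN}. This approach is semi-quantum: the matter is kept classical, and the anomaly number $A$ defined below is zero. The resulting modes are the starting point of recent work on automorphic wave functions \cite{HY,DHY}.

Ivashchuk and Melnikov \cite{IM13} quantized the form potentials as well, which leads to $A<0$. They obtained a decaying and a growing family of billiard modes and found cases in which the corresponding wave functions vanish at the singularity. This was extended to composite branes and scalar fields in \cite{IM14} and to products of Einstein spaces in \cite{I16}.

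In \cite{IM13,IM14,I16} the passage to infinite walls rests on the pointwise limit of the potential, and the conclusions concern solutions of the limiting equation. With exponential walls, solutions are known in integrable cases, e.g.\ for a single wall \cite{IMJ,KN22}. We know of no earlier proof or disproof of the billiard asymptotics for a general set of walls.

Here we treat the exact equation with any finite number of walls and with a billiard of finite or infinite volume. For $A<0$ we prove that the decaying modes are realized by exact solutions (Proposition 1). We find the leading asymptotics of all square-integrable solutions (Proposition 2), and show that it is never given by a growing billiard mode (Proposition 3). The vanishing of the wave function nevertheless survives, and we give a sharp criterion for it (Proposition 4). For $A=0$ we prove that the Dirichlet billiard is the correct limit (Proposition 5).

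\section{The model}

We use the model of \cite{IM13} with the action
\begin{equation}
S_{act}=\frac1{2\kappa_D^2}\int d^Dx\sqrt{|g|}\Big\{R[g]-\sum_{s\in S}\frac1{n_s!}(F^s)^2\Big\}+S_{YGH}.
\end{equation}
Here $D=n+1$, the $F^s$ are $n_s$-forms labelled by a set $S$ of $m\ge1$ elements, and $S_{YGH}$ is the boundary term.

\subsection{Ansatz for the metric and the forms}

The metric is diagonal, with spatial part $\sum_ie^{2\phi^i}dx^i\otimes dx^i$. Each form is electric,
\begin{equation}
F^s=d\Phi^s\wedge dx^{i_1}\wedge\dots\wedge dx^{i_{n_s-1}},\qquad I_s=\{i_1,\dots,i_{n_s-1}\}\ne\emptyset .
\end{equation}
The functions $\phi^i$ and $\Phi^s$ depend on time only.

\subsection{Sigma-model representation}

The field equations describe null geodesics \cite{IMC} of the metric
\begin{equation}
{\cal G}=G_{ij}d\phi^i\otimes d\phi^j+\sum_se^{-2U^s(\phi)}d\Phi^s\otimes d\Phi^s
\end{equation}
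on a minisuperspace of dimension $N=n+m$, where $G_{ij}=\delta_{ij}-1$ and $U^s(\phi)=\sum_{i\in I_s}\phi^i$. The metric $G$ is Lorentzian, and the scalar products of covectors with respect to it are
\begin{equation}\label{UU}
(U^s,U^{s'})=|I_s\cap I_{s'}|-\frac{|I_s||I_{s'}|}{D-2}.
\end{equation}
We put $U=\sum_sU^s$.

\section{Quantum billiard approach for the exact equation}

\subsection{Restrictions}

As in \cite{IM13}, the brane vectors are space-like and the charges $Q_s$ (the momenta conjugate to $\Phi^s$) are non-zero:
\begin{equation}\label{res}
(i)\quad \lambda_s^2\equiv(U^s,U^s)>0,\qquad\qquad (ii)\quad Q_s\ne0 .
\end{equation}
We take $\lambda_s>0$. Restriction $(i)$ means $|I_s|<D-2$.

\subsection{Wheeler-DeWitt equation}

In the harmonic gauge the conformally covariant WDW equation is
\[
\Big(-\tfrac12\Delta[{\cal G}]+\frac{N-2}{8(N-1)}R[{\cal G}]\Big)\Psi^0=0,\qquad R[{\cal G}]=-(U,U)-\sum_s\lambda_s^2 .
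\]
Let $z=(t,x)\in\R^{1,d}$, $d=n-1$, be Minkowski coordinates for $G$, with $t\to+\infty$ towards the singularity, and let $w_s(z)=-U^s(\phi)$. The substitution $\Psi^0=e^{iQ_s\Phi^s}e^{U/2}\psi(z)$ gives
\begin{equation}\label{KG}
(\Box+V+2A)\psi=0,\qquad V=\sum_sV_s,\quad V_s=Q_s^2e^{-2w_s(z)},
\end{equation}
where $\Box=\p_t^2-\Delta_x$ and
\begin{equation}\label{A}
A=\frac{(U,U)-(N-2)\sum_s\lambda_s^2}{8(N-1)} .
\end{equation}
Relations (\ref{UU}) and $(i)$ give $(U^s,U^{s'})\le\lambda_s^2$, so $(U,U)\le m\sum_s\lambda_s^2$. Hence $A<0$ holds automatically in this model. We write $M=\sqrt{-2A}$. The semi-quantum equation is (\ref{KG}) with $A=0$.

Inside the cone $t>|x|$ we put $z=\rho\gamma$, where $\gamma$ belongs to the unit hyperboloid $H^d$, and $\tau=\ln\rho$ (this is $-y^0$ of \cite{IM13}). The function $u=\rho^{(d-1)/2}\psi$ obeys
\begin{equation}\label{u}
\p_\tau^2u+(L+\rho^2V+2A\rho^2)u=0,\qquad L=-\Delta-\tfrac14(d-1)^2 ,
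\end{equation}
where $\Delta$ is the Laplacian of $H^d$. It is known that $L\ge0$ \cite{McK}. The wave function in the gauge of \cite{IM13} is
\begin{equation}\label{Psi}
\Psi=\rho^{(N-2)/2}\Psi^0=e^{iQ_s\Phi^s}\rho^{m/2}e^{U/2}u .
\end{equation}

We have $w_s(\gamma)=\lambda_s\sinh\delta_s$, where $\delta_s$ is the signed distance to the wall $w_s=0$. With $\delta=\min_s\delta_s$, the billiard is the convex domain $B=\{\delta>0\}$. It contains the isotropic point $\phi^1=\dots=\phi^n<0$. We choose the $t$-axis to pass through $B$.

Let $L_B$ be the operator $L$ on $B$ with Dirichlet conditions, and let $L_B\Psi_L=\omega^2\Psi_L$. The billiard modes of \cite{IM13} are
\begin{equation}\label{modes}
K_{i\omega}(M\rho)\Psi_L(\gamma),\qquad I_{i\omega}(M\rho)\Psi_L(\gamma).
\end{equation}
Functions on $B$ are always extended by zero.

Below we use only (\ref{KG}), (\ref{res}) and the conditions $B\ne\emptyset$, $d\ge2$, $A\le0$. The results therefore cover the models of \cite{IM14} with composite branes and scalar fields as well.

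We call a solution \emph{regular} if it is smooth and has compactly supported Cauchy data on a hyperboloid $\rho={\rm const}$. We call it \emph{square-integrable} if $u$ and $\p_\rho u$ belong to $L^2(H^d)$ on some hyperboloid. Solutions may be taken real. The symbols $\la\,,\ra$ and $\|\cdot\|$ refer to $L^2(H^d)$, and $c,C,\kappa$ are positive constants which may change from line to line. We fix $\rho_0>0$ and consider $\rho\ge\rho_0$.

Equation (\ref{u}) has unit speed of propagation, and $t\pm|x|=\rho e^{\pm r}$, where $r$ is the distance in $H^d$ from the $t$-axis. Hence for large $t$ a regular solution is supported in the region
\begin{equation}\label{supp}
t-|x|\ge c,\qquad\mbox{where}\quad t\le C\rho^2 .
\end{equation}

\subsection{Energy estimates}

We begin with $A=0$ and use the commuting vector field method \cite{Kl}. Let $\psi$ be a smooth solution for $t\ge t_0\ge2$, supported in $|x|<t$. The number of space dimensions plays no role in this subsection. Put
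\[
Z=t\p_t+x\cdot\nabla,\quad \psi_{ab}=\p_t^aZ^b\psi,\quad e[\varphi]=\int(\varphi_t^2+|\nabla\varphi|^2+V\varphi^2)\,dx .
\]
We show that for all $a,b\ge0$
\begin{gather}
e[\psi_{ab}]+\int_{t_0}^t\!\!\int V\psi_{ab}^2\,dx\,dt\le C(\ln t)^\kappa,\label{e1}\\
\int(1+V^2)\psi_{ab}^2\,dx\le Ct^\kappa .\label{e2}
\end{gather}
Here $\kappa$ depends on $a,b$. The constant $C$ depends on $\psi$ and $t_0$ only through finitely many of the numbers $e[\psi_{ij}](t_0)$.

The choice of the time axis gives $\p_tw_s>0$. Hence $V_t\le-cV$, and every derivative of $V$ is $O(V)$. Let $V_{(j)}=\sum_s(1+|w_s|)^jV_s$, so that $\p_t^i(Z+2)^jV=O(V_{(j)})$. Separating the cases $|w_s|\le K\ln t$ and $|w_s|>K\ln t$, we get for any $K>0$
\begin{equation}\label{log}
V_{(j)}\le C(\ln t)^jV+Ct^{-K}(1+V^2).
\end{equation}
Since $\Box Z=(Z+2)\Box$, we have $(\Box+V)\psi_{ab}=-X$ with
\[
X=\sum_{\substack{i\le a,\ j\le b\\ (i,j)\ne(a,b)}}\binom ai\binom bj\big(\p_t^{a-i}(Z+2)^{b-j}V\big)\psi_{ij}.
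\]
Put $\tilde X=X_t-aV_t\psi_{ab}$. The energy identity takes the form
\begin{equation}\label{id}
\frac d{dt}\Big(e[\psi_{ab}]+2\int X\psi_{ab}\Big)=(2a+1)\int V_t\psi_{ab}^2+2\int\tilde X\psi_{ab}.
\end{equation}
By $V_{(b)}^2\le VV_{(2b)}$ we have $X^2+\tilde X^2\le CVY$, where
\[
Y=V\sum_{i<a}\psi_{ib}^2+V_{(2b)}\sum_{j<b,\ i\le a+1}\psi_{ij}^2 .
\]
We argue by induction on $b$, and for fixed $b$ on $a$. By the induction hypothesis and (\ref{log}) with large $K$, both $\int Y\,dx$ and $\iint Y\,dx\,dt$ are $O((\ln t)^\kappa)$. The Cauchy inequality and $V_t\le-cV$ then turn (\ref{id}) into (\ref{e1}), for all $a$ at the given $b$.

The Poincar\'e inequality in the ball $|x|<t$ gives $\int\psi_{ab}^2\le Ct^2e[\psi_{ab}]$. Integrating $V\varphi\,(-\Delta_x+V)\varphi$ by parts, we obtain
\[
\int V^2\varphi^2\le\int\big((-\Delta_x+V)\varphi\big)^2+C\int V\varphi^2 .
\]
For $\varphi=\psi_{ab}$ we have $(-\Delta_x+V)\varphi=-\p_t\psi_{a+1,b}-X$. On the support, $|X|$ is bounded by $Ct^bV$ times the sum of the preceding $|\psi_{ij}|$. So (\ref{e2}) follows by induction on $a$.

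\subsection{Asymptotic behavior for $A<0$: decaying solutions}

Let a prime denote $\p_\rho$. The substitution $u=\rho^{-1/2}e^{\pm M\rho}y$ turns (\ref{u}) into
\begin{equation}\label{pm}
y''\pm2My'+T_\rho y=0,\qquad T_\rho=\rho^{-2}P+V,\quad P=L+\tfrac14 .
\end{equation}
We write $y=f$ for the upper sign and $y=k$ for the lower one. The form $\la y,Py\ra$ is equivalent to the squared $H^1$ norm. Let $a_\rho$ be the quadratic form of $T_\rho$, and
\[
E=\|y'\|^2+a_\rho(y),\qquad \cN_\pm=\|y'\pm My\|^2+M^2\|y\|^2+a_\rho(y).
\]
Both $\cN_\pm$ are equivalent to $\en y_\rho^2=\|y\|^2+E$. For regular solutions,
\begin{equation}\label{N}
\cN_\pm'=\mp2ME-2\rho^{-3}\la y,Py\ra-2\sum_s\int w_s(\gamma)V_sy^2 .
\end{equation}

Take the lower sign. Where $w_s(\gamma)\le M/2$ we have $2w_s(\gamma)V_s\le MV_s$, and elsewhere $w_s(\gamma)V_s\le Ce^{-M\rho/2}$. The term with $\rho^{-3}$ is at most $M\rho^{-2}\la y,Py\ra$ in modulus once $\rho\ge2/M$. Hence
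\begin{equation}\label{Nm}
\cN_-'\ge ME-Ce^{-M\rho/2}\cN_- ,
\end{equation}
and by the Gronwall inequality
\begin{equation}\label{back}
\en k_{\rho_1}^2+\int_{\rho_1}^{\rho_2}E\,d\rho\le C\en k_{\rho_2}^2,\qquad\rho_0\le\rho_1\le\rho_2 .
\end{equation}
The constant $C$ is independent of $\rho_1,\rho_2$. By density, (\ref{back}) and the integrated form of (\ref{Nm}) hold whenever $\en k_{\rho_2}<\infty$.

We need the following convergence criterion, valid for either sign.

\medskip\noindent{\bf Lemma.} {\it If $\cN_\pm$ has a finite limit and $\int^\infty E\,d\rho<\infty$, then $E\to0$ and $y$ converges in $L^2(H^d)$ to a function vanishing outside $B$.}

\medskip\noindent{\it Proof.} The function $\mu=\|y\|^2\pm M^{-1}\la y,y'\ra$ obeys $|\mu'|\le E/M$, so it has a limit. Since $\cN_\pm=E+2M^2\mu$, the integrable function $E$ also has a limit, which must be zero. Thus $\|y\|^2$ converges.

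Choose $\rho_j\to\infty$ with $\rho_jE(\rho_j)\to0$. Let $\chi$ be a Lipschitz function on $\R$ with values in $[0,1]$, equal to $0$ below $1$ and to $1$ above $2$. Put $\varphi_j=\chi(\rho_j\delta)y(\rho_j)$. Since $V\ge c$ for $\delta\le2/\rho$,
\[
\|y(\rho_j)-\varphi_j\|^2\le CE(\rho_j),\qquad\la\varphi_j,P\varphi_j\ra\le C\rho_j^2E(\rho_j).
\]
On the support of $\varphi_j$ we have $w_s(\gamma)\ge c/\rho_j$, so $\int_{\rho_j}^\infty V\,d\rho\le C\rho_jV(\rho_j)$ there. Therefore
\[
\int_{\rho_j}^\infty a_\rho(\varphi_j)\,d\rho\le C\rho_jE(\rho_j)\to0 .
\]
Equation (\ref{pm}) gives $\la y'\pm2My,\varphi_j\ra'=-a_\rho(y,\varphi_j)$. We integrate this relation and use the Cauchy inequality together with $\|y'\|\to0$. It follows that $\la y(\rho)-y(\rho_j),y(\rho_j)\ra\to0$ uniformly in $\rho\ge\rho_j$. As $\|y\|^2$ converges, $\|y(\rho)-y(\rho_j)\|\to0$ uniformly too. The limit vanishes outside $B$ because $V\ge c$ there and $E\to0$. \hfill$\square$

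\medskip
Call a solution \emph{decaying} if $\sup_{\rho\ge\rho_0}\en k_\rho<\infty$. By (\ref{Nm}) and (\ref{back}) the Lemma applies to it. So $k\to k_\infty\in L^2(B)$, and
\begin{equation}\label{kb}
\sup_\rho\en k_\rho\le C\|k_\infty\| .
\end{equation}

Conversely, let $g\in C_0^\infty(B)$, so that $\|T_\rho g\|=O(\rho^{-2})$. Let $k^b$ be the solution with data $(g,0)$ at $\rho=b$. Duhamel's formula and (\ref{back}) give $\en{k^b-g}_\rho\le C_g/\rho$ for $\rho\le b$. By (\ref{back}) again, $k^b$ converges as $b\to\infty$ to a decaying solution with $k_\infty=g$. Estimate (\ref{kb}) extends this construction to all $g\in L^2(B)$. Recalling that $K_{i\omega}(\xi)\sim\sqrt{\pi/2\xi}\,e^{-\xi}$, we obtain the first result.

\begin{prop}
For $A<0$ the map $k\mapsto k_\infty$ is a bijection from the decaying solutions onto $L^2(B)$. In particular, for every eigenfunction $\Psi_L\in L^2(B)$ exactly one decaying solution satisfies
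\[
\|u-K_{i\omega}(M\rho)\Psi_L\|=o(\rho^{-1/2}e^{-M\rho}).
\]
\end{prop}

\subsection{Asymptotic behavior for $A<0$: growing solutions}

For solutions $k,f$ of (\ref{pm}), one of which is regular, the quantity
\begin{equation}
\Omega(k,f)=\la k,f'+2Mf\ra-\la k',f\ra
\end{equation}
does not depend on $\rho$. Take $k$ with data $(0,\varphi)$ at $\rho$, where $\varphi\in C_0^\infty(H^d)$ is arbitrary. Then (\ref{back}) gives
\begin{equation}\label{fw}
\|f(\rho)\|\le C\big(\|f(\rho_1)\|+\|f'(\rho_1)\|\big),\qquad\rho\ge\rho_1\ge\rho_0 .
\end{equation}

To prove that $f$ converges we need rough bounds behind the walls. We get them by Hadamard's method of descent. Let $\psi$ be regular and $t_0$ large. Choose a smooth function $h(\xi)$ with small support near $0$ and $\int he^{M\xi}d\xi=1$. Let $\hat\psi(t,x,\xi)$ solve $(\Box-\p_\xi^2+V)\hat\psi=0$ with data $h(\xi)(\psi,\psi_t)$ at $t=t_0$. By (\ref{supp}) it is supported in $|x|^2+\xi^2<t^2$, i.e.\ in $|\xi|<\rho$. Uniqueness for the Cauchy problem gives
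\[
\psi=\int\hat\psi\,e^{M\xi}d\xi,\qquad|\p^\alpha\psi|^2\le Ce^{2M\rho}\int|\p^\alpha\hat\psi|^2d\xi .
\]

Estimate (\ref{e2}) applies to $\hat\psi$. Within a fixed distance of the cone over $B$, the potential and its derivatives are bounded. There we apply interior elliptic estimates on unit balls to
\[
(\Delta_x+\p_\xi^2)\p_t^a\hat\psi=\p_t^{a+2}\hat\psi+\p_t^a(V\hat\psi).
\]
They show that over this cone all derivatives of $\hat\psi$ have $L^2$ norms growing at most as powers of $t$. Now $f^2d\rho\,d\gamma=e^{-2M\rho}\psi^2dz$ and $t\le C\rho^2$. So for every $j$ and every $\zeta\in C_0^\infty(B)$,
\begin{equation}\label{poly}
\int_{\rho_0}^b\big(\|Vf\|^2+\|\zeta f\|_j^2\big)d\rho\le Cb^\kappa,\qquad\|y\|_j\equiv\|P^{j/2}y\| .
\end{equation}

Where $w_s(\gamma)<-M/2$ we have $|w_s(\gamma)|V_s\le Ce^{-M\rho/2}V^2$. Hence (\ref{N}) gives
\[
\cN_+'\le-ME+Ce^{-M\rho/2}\|Vf\|^2 .
\]
The last term is integrable by (\ref{poly}). The Lemma therefore applies, and $f\to f_\infty\in L^2(B)$. By (\ref{fw}) and density, this convergence holds for all square-integrable solutions.

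For regular solutions the convergence is also pointwise. Indeed, $y=\zeta f$ obeys
\[
y''+2My'+\rho^{-2}Py=X,\qquad X=\rho^{-2}[P,\zeta]f-\zeta Vf .
\]
Here $\|X\|_i\le C\rho^{-2}\|\tilde\zeta f\|_{i+1}$, where $\tilde\zeta\in C_0^\infty(B)$ equals $1$ near the support of $\zeta$. Put $\cN_j=\|y'+My\|_j^2+M^2\|y\|_j^2+\rho^{-2}\|y\|_{j+1}^2$. As in (\ref{N}),
\[
\cN_j'\le-2M\big(\|y'\|_j^2+\rho^{-2}\|y\|_{j+1}^2\big)+2\|X\|_j\|y'\|_j+2M\|X\|_{j-1}\|y\|_{j+1},
\]
and so for $j\ge1$
\begin{equation}\label{Nj}
\cN_j'+M\rho^{-2}\|\zeta f\|_{j+1}^2\le C\rho^{-4}\|\tilde\zeta f\|_{j+1}^2+C\rho^{-2}\|\tilde\zeta f\|_j^2 .
\end{equation}
Let $(j,l)$ denote the statement that $\int^\infty\rho^{-2-2l}\|\zeta f\|_j^2d\rho<\infty$ for all $\zeta$. Multiplying (\ref{Nj}) by $\rho^{-2l}$, $l\ge0$, we see that $(j,0)$ and $(j+1,l+1)$ imply $(j+1,l)$. By (\ref{poly}), $(j+1,l)$ holds for large $l$. Thus $(j,0)$ implies $(j+1,0)$. Since $(1,0)$ follows from $\int E\,d\rho<\infty$, all $\cN_j$ are bounded. By the Sobolev embedding, $f$ converges with all its $\gamma$-derivatives on compact subsets of $B$.

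Finally, for decaying $k$ and regular $f$ the limit $\rho\to\infty$ gives $\Omega(k,f)=2M\la k_\infty,f_\infty\ra$. If $k_\infty$ is orthogonal to all $f_\infty$, then $k$ has zero Cauchy data, so $k_\infty=0$. In view of Proposition 1, we have proved the following.

\begin{prop}
For $A<0$ every square-integrable solution has the form
\[
u=\rho^{-1/2}e^{M\rho}\big(f_\infty+o(1)\big)\quad\mbox{in }L^2(H^d),\qquad f_\infty\in L^2(B).
\]
For regular solutions the remainder also tends to zero locally uniformly in $B$, and their profiles $f_\infty$ are dense in $L^2(B)$.
\end{prop}

\subsection{Behavior of the profile at the walls}

Now let $f$ be any solution which is continuous in $\rho$ with values in $L^2_{loc}(H^d)$ and converges in this space to some $f_\infty$. We consider a point $\gamma_*$ of one of two types:
\[
\mbox{a) }\gamma_*\in B;\qquad\mbox{b) }\gamma_*\in\p B\mbox{ lies on exactly one wall }s .
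\]
Points of type b) exist if the walls are pairwise distinct. In the model of Section 2 this is achieved by merging the terms of $V$ with equal $I_s$.

For $\gamma$ near $\gamma_*$ we introduce a model solution $\psi_\gamma$. In case a) it is $\psi_\gamma=e^{M\gamma\cdot z}$, which solves (\ref{KG}) with $V=0$. Here $\gamma\cdot z=-\rho\cosh r$, and $r$ is now the distance between $\gamma$ and $z/\rho$. In case b) it is
\begin{equation}\label{nu}
\psi_\gamma=e^{M\gamma_\parallel\cdot z}K_\nu(\varkappa),\qquad\varkappa=\frac{|Q_s|}{\lambda_s}e^{-w_s(z)},\qquad\nu=\frac M{\lambda_s}\sinh\delta_s(\gamma),
\end{equation}
where $\gamma_\parallel$ is the orthogonal projection of $\gamma$ on the hyperplane $w_s=0$. By Bessel's equation it solves (\ref{KG}) with $V=V_s$. This is the familiar wave function of Liouville quantum mechanics \cite{DJ}, cf.\ \cite{KN22}. Since $K_\nu=K_{-\nu}$, it is even under the reflection of $\gamma$ in the wall.

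Choose $\zeta\in C_0^\infty(H^d)$ equal to $1$ near $\gamma_*$, such that $w_{s'}>0$ on its support for every wall $s'$ not containing $\gamma_*$. Put $k_\gamma=\rho^{d/2}e^{M\rho}\zeta\psi_\gamma$. Then
\begin{equation}\label{resid}
k_\gamma''-2Mk_\gamma'+T_\rho k_\gamma=\rho^{d/2}e^{M\rho}\big(\rho^{-2}[P,\zeta]\psi_\gamma+\tilde V\zeta\psi_\gamma\big),
\end{equation}
where $\tilde V=V$ in case a) and $\tilde V=V-V_s$ in case b).

The right-hand side is $O(e^{-c\rho})$, uniformly for $\gamma$ in a small neighborhood of $\gamma_*$ in the \emph{complexified} hyperboloid. To see this, fix a small $\eta>0$. The representation $K_\nu(\varkappa)=\int_0^\infty e^{-\varkappa\cosh\xi}\cosh\nu\xi\,d\xi$ gives $|K_\nu|+|\varkappa\,\p_\varkappa K_\nu|\le C_\eta\varkappa^{-\eta}$ for $|\nu|\le\eta/2$. So, for $\gamma$ close enough to $\gamma_*$, the function $\psi_\gamma$ and its gradient are $O(e^{M\gamma_*\cdot z+C\eta\rho})$ on the support of $\zeta$, with $C$ independent of $\eta$. On that support $\gamma_*\cdot z\le-\rho$ and $\tilde V=O(e^{-c\rho})$, while $\gamma_*\cdot z\le-(1+c)\rho$ on the support of $\nabla\zeta$.

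The $\rho$-derivative of
\[
J_\gamma(\rho)=\Omega(k_\gamma,f)=\la k_\gamma,f\ra'+2\la Mk_\gamma-k_\gamma',f\ra
\]
is minus the pairing of (\ref{resid}) with $f$. Hence $J_\gamma(\rho)$ has a limit $J_\gamma$, holomorphic in $\gamma$, and
\begin{equation}\label{J}
|J_\gamma-J_\gamma(\rho)|\le Ce^{-c\rho}\sup_{\rho'\ge\rho}\|f(\rho')\|_{L^2({\rm supp}\,\zeta)} .
\end{equation}
In case b) the function $J_\gamma$ is even under the reflection.

We compute $J_\gamma$ for real $\gamma\in B$ near $\gamma_*$. Write
\[
k_\gamma=\rho^{d/2}e^{-M\rho(\cosh r-1)}\,\zeta\,b_\gamma .
\]
In case a), $b_\gamma=1$, and we put $\beta=1$. In case b), $\nu>0$ and $b_\gamma=(\lambda_s\varkappa/|Q_s|)^\nu K_\nu(\varkappa)$. Then $b_\gamma$ and $b_\gamma'$ are bounded on the support of $\zeta$, and for $z/\rho$ near $\gamma$ we have $b_\gamma'\to0$ and
\[
b_\gamma\to\beta=\tfrac12\Gamma(\nu)(2\lambda_s/|Q_s|)^\nu ,
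\]
locally uniformly in $\gamma$. The kernel $\rho^{d/2}e^{-M\rho(\cosh r-1)}$ is an approximate identity of limiting mass $(2\pi/M)^{d/2}$, and its $\rho$-derivative has $L^1$ norm $O(1/\rho)$. Therefore $\la k_\gamma,f\ra\to(2\pi/M)^{d/2}\beta f_\infty(\gamma)$ and $\la k_\gamma',f\ra\to0$, locally in $L^2$ with respect to $\gamma$. Averaging $J_\gamma(\rho)$ over $[\rho,\rho+1]$ removes the total derivative in the limit, and we get
\begin{equation}\label{Jf}
J_\gamma=2M(2\pi/M)^{d/2}\beta f_\infty(\gamma).
\end{equation}
Thus $f_\infty$ is real-analytic in $B$. Near a point of type b) it has the form
\begin{equation}\label{law}
f_\infty(\gamma)=\frac1{\Gamma(\nu)}\Big(\frac{|Q_s|}{2\lambda_s}\Big)^\nu\times\big(\mbox{an even analytic function}\big).
\end{equation}

A Dirichlet eigenfunction, on the other hand, continues analytically through the wall as an \emph{odd} function, by the reflection principle. The first factor in (\ref{law}) equals
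\[
\nu\exp\Big[\Big(\gamma_E+\ln\frac{|Q_s|}{2\lambda_s}\Big)\nu-\frac{\pi^2}{12}\nu^2+\frac{\zeta_R(3)}3\nu^3-\dots\Big],
\]
where $\gamma_E$ is Euler's constant and $\zeta_R$ is the Riemann function. Because of the cubic term, this is not an odd function of $\nu$ for any $Q_s$. So if the continuation of $f_\infty$ is odd, the even factor in (\ref{law}) vanishes identically. Then $f_\infty=0$ in $B$ by analyticity. Since $I_{i\omega}(\xi)\sim e^\xi/\sqrt{2\pi\xi}$, we arrive at the next statement.

\begin{prop}
Let $A<0$ and let the walls be pairwise distinct. The profile $f_\infty$ is real-analytic in $B$ and obeys (\ref{law}) at each face of $B$. It is never a non-zero finite linear combination of Dirichlet eigenfunctions. In particular, for $\Psi_L\ne0$ no exact solution satisfies
\[
u-I_{i\omega}(M\rho)\Psi_L=o(\rho^{-1/2}e^{M\rho})\quad\mbox{in }L^2_{loc}(H^d).
\]
\end{prop}

This does not contradict the density in Proposition 2: an eigenfunction can be approximated by true profiles, but is not one of them. The profile does vanish on the faces, but it retains the charges and the exponential shape of the walls.

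\subsection{Vanishing of the wave function}

Relation (\ref{Psi}) now reads
\begin{equation}\label{th}
\Psi=e^{iQ_s\Phi^s}\rho^{(m-1)/2}e^{\theta(\gamma)\rho}f,\qquad\theta(\gamma)=M-\tfrac12\sum_sw_s(\gamma).
\end{equation}
The exponent $\theta$ is the one found for the growing modes in \cite{IM13}.

For every $\gamma_*\in B$ some regular solution has $f_\infty(\gamma_*)\ne0$. Indeed, take $\zeta$ as in case a) and the data $(f,f')=(\zeta,0)$ at a large $\rho_1$. Then $J_{\gamma_*}(\rho_1)\to2M(2\pi/M)^{d/2}$ as $\rho_1\to\infty$. By (\ref{fw}) and (\ref{J}), $J_{\gamma_*}-J_{\gamma_*}(\rho_1)\to0$, and (\ref{Jf}) gives the claim.

If $(U,U)=-q^2<0$, then $\sum_sw_s(\gamma)=q\cosh r_U$, where $r_U$ is the distance from the point of $H^d$ dual to $U$. Combining (\ref{th}) with (\ref{fw}) and Propositions 1 and 2, we obtain three statements.

\begin{prop}
Let $A<0$ and $\rho\to\infty$.

i) For every decaying solution, $\Psi\to0$ exponentially in $L^2(B)$.

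ii) At a point $\gamma\in B$, $\Psi\to0$ for all regular solutions if and only if $\theta(\gamma)<0$. For $\theta(\gamma)\ge0$ the vanishing fails for every regular solution outside the hyperplane $f_\infty(\gamma)=0$.

iii) If $(U,U)=-q^2<0$, every square-integrable solution obeys
\begin{equation}\label{van}
\|\Psi\|\le C\rho^{(m-1)/2}e^{-(q/2-M)\rho}.
\end{equation}
\end{prop}

The norm in (\ref{van}) includes the region behind the walls. By (\ref{A}), $q/2>M$ is equivalent to the inequality $\sum_s\lambda_s^2<q^2$ of \cite{IM14}. Passing to the harmonic gauge changes only the power of $\rho$ in (\ref{th}).

\subsection{Asymptotic behavior for $A=0$}

In the semi-quantum case we compare the resolvents
\[
R_\tau=(-\Delta+1+W)^{-1},\quad W=\rho^2V,\qquad R=(-\Delta_B+1)^{-1}.
\]
Here $\Delta_B$ is the Dirichlet Laplacian of $B$, and $R$ is extended by zero to $L^2(H^d)$. Estimates of this kind are standard in the theory of large coupling limits, cf.\ \cite{DJK}; we need a version that is uniform in the cusps. Put $\eps=2\tau/(\rho\min_s\lambda_s)$. For large $\tau$ we have $W\ge\eps^{-2}$ where $\delta\le0$, and $W\le C\rho^{-2}$ where $\delta\ge\eps$. We claim that
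\begin{equation}\label{R}
\begin{gathered}
\|(R_\tau-R)g\|\le C\eps\|g\|,\\
\|\nabla(R_\tau-R)g\|+\|W^{1/2}R_\tau g\|\le C\eps^{1/2}\|g\| .
\end{gathered}
\end{equation}

Fix $s$. The function $\sigma=\sigma(\delta_s)=\int_0^{\delta_s}\cosh^{1-d}\xi\,d\xi$ is harmonic, so $\Delta h(\sigma)=\cosh^{2-2d}\delta_s\;\p_\sigma^2h$. For $0<\ell\le\sigma(1)$ define the positive $C^1$ function
\[
h_\ell=\eps^2+\begin{cases}\eps\ell e^{\sigma/\eps},&\sigma\le0,\\ \eps\ell+\ell\sigma-\sigma^2/2,&0\le\sigma\le\ell,\\ \eps\ell+\ell^2/2,&\sigma\ge\ell .\end{cases}
\]
Then $(-\Delta+1+\eps^{-2}1_{\sigma<0})h_\ell$ is at least $c$ for $\sigma<\ell$ and at least $\ell^2/2$ for $\sigma>\ell$.

Let ${\cal R}$ be either resolvent and $\Lambda_s=\{\delta_s<3\eps\}$. We apply the maximum principle on an exhaustion by bounded domains. The choice $\ell=\sigma(1)$ gives ${\cal R}1\le C\eps$ on $\Lambda_s$. The choice $\ell=\sigma(3\eps)$ gives ${\cal R}1_{\Lambda_s}\le C\eps^2$ everywhere. Since ${\cal R}$ has a symmetric non-negative kernel, the Schur test yields $\|1_{\Lambda_s}{\cal R}\|\le C\eps^{3/2}$.

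Let $v_1=R_\tau g_1$ and $v_2=Rg_2$ with $\|g_i\|=1$. We have shown that the $L^2$ norms of $v_i$ over $\{\delta<3\eps\}$ are $O(\eps^{3/2})$. Test the equation for $v_i$ with $v_i(1-\chi(\delta/\eps-1))^2$, where $\chi$ is as in the Lemma. This shows that the $L^2$ norms of $\nabla v_i$ and $W^{1/2}v_1$ over $\{\delta<2\eps\}$ are $O(\eps^{1/2})$. With $\chi=\chi(\delta/\eps)$ we then find
\[
\la\chi v_1,g_2\ra-\la g_1,\chi v_2\ra=\int\nabla\chi\cdot(v_1\nabla v_2-v_2\nabla v_1)-\int W\chi v_1v_2=O(\eps).
\]
Removing $\chi$ on the left costs $O(\eps^{3/2})$, which proves the first line of (\ref{R}). For the second line we put $g_1=g_2$ and test the relation $(-\Delta+1)(v_1-v_2)=-Wv_1$, valid in $B$, with $\chi^2(v_1-v_2)$.

Now let $u$ be a regular solution. We improve a crude bound on $u$ step by step, in the way used to derive asymptotics from conormal regularity, see e.g.\ \cite{BVW}. Write $y\in\cO(a)$ if $\|\p_\tau^jy\|\le C_{j,\eta}e^{(a+\eta)\tau}$ for all $j\ge0$ and $\eta>0$. If $y$ belongs to some $\cO(a')$, it suffices to check this bound for $j=0$. This follows from the Landau-Kolmogorov inequality on $[\tau,\tau+1]$.

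We have $u^2d\tau\,d\gamma=\rho^{-2}\psi^2dz$, and $\p_\tau$ acting on $u$ corresponds to $Z+(d-1)/2$ acting on $\psi$. So (\ref{supp}), (\ref{e1}) and the Poincar\'e inequality give $\int_\tau^{\tau+1}\|\p_\tau^ju\|^2d\tau\le C\rho^4\tau^\kappa$. Hence $u\in\cO(2)$.

Let $c_0=1+(d-1)^2/4$ and $g=c_0u-\p_\tau^2u$. Equation (\ref{u}) says that $u=R_\tau g$. With $p=Ru$ and $v=(R_\tau-R)g$ we get
\begin{equation}\label{p}
u=c_0p-\p_\tau^2p+v,\qquad\p_\tau^2p+L_Bp=v|_B .
\end{equation}
Suppose $u\in\cO(a)$. The first relation gives $v\in\cO(a)$, and (\ref{R}) improves this to $v\in\cO(a-1)$. As $L_B\ge0$, the billiard propagator grows at most linearly in $H_0^1(B)\times L^2(B)$. Duhamel's formula for each $\p_\tau^jp$ then shows that $p$, and hence $u$, belongs to $\cO(\max(a-1,0))$. After two steps we have $u\in\cO(0)$, and therefore $v\in\cO(-1)$.

The function
\[
p_\infty=p+\int_\tau^\infty\frac{\sin((\tau-\tau')\sqrt{L_B})}{\sqrt{L_B}}\,v(\tau')|_B\,d\tau'
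\]
solves the billiard equation $\p_\tau^2p_\infty+L_Bp_\infty=0$, and so does $u_\infty=c_0p_\infty-\p_\tau^2p_\infty$. The difference $u-u_\infty-v$ is $\cO(-1)$ in the $H^1$ norm. Together with (\ref{R}) this gives
\begin{equation}\label{rate}
\begin{gathered}
\|\p_\tau^j(u-u_\infty)\|\le C\rho^{-1+\eta},\\
\|\nabla(u-u_\infty)\|+\|W^{1/2}u\|\le C\rho^{-1/2+\eta}.
\end{gathered}
\end{equation}
Conservation of the billiard energy makes $u_\infty$ unique. On compact subsets of $B$, $W$ and its derivatives are $O(e^{-c\rho})$. So elliptic regularity makes the first bound pointwise there.

The Klein-Gordon product $\la u,\p_\tau\tilde u\ra-\la\p_\tau u,\tilde u\ra$ is conserved for both equations. By (\ref{rate}) it is preserved by the map $u\mapsto u_\infty$. It is non-degenerate on regular solutions, so this map is injective.

It remains to study the range. Prescribe fixed data $(g_0,g_1)$ with $g_i\in C_0^\infty(B)$ at a late time $\tau_1$. Then (\ref{rate}) holds for $\tau\ge\tau_1$ with $C$ independent of $\tau_1$. Indeed, by a partition of unity we may assume that the data lie in a ball of radius less than $\alpha/2$, centered on the time axis, whose concentric ball of radius $2\alpha$ lies in $B$. For $0\le\tau-\tau_1\le\alpha$ the solution stays in a compact part of $B$ and is bounded with all derivatives, uniformly in $\tau_1$. The slice $t=t_0=e^{\tau_1+\alpha/2}$ meets the support only in this region, so $e[\psi_{ab}](t_0)=O(t_0^{-1})$. Thus (\ref{e1}) and all later steps are uniform in $\tau_1$.

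Consequently the data of $u_\infty$ at $\tau_1$ tend to $(g_0,g_1)$ in $H_0^1\times L^2$ as $\tau_1\to\infty$. Let $B$ have finite volume. Then the embedding $H_0^1(B)\subset L^2(B)$ is compact, by the Sobolev and H\"older inequalities. So $L_B$ has discrete spectrum. The spectrum is strictly positive, since a null vector, extended by zero, would be an eigenfunction on $H^d$ vanishing on an open set. The billiard evolution is therefore unitary in the energy norm and almost periodic. It tends strongly to the identity along some sequence $\tau_1\to\infty$. Along this sequence the data of $u_\infty$ at $\tau=0$ tend to $(g_0,g_1)$. We summarize these results.

\begin{prop}
For $A=0$ every regular solution converges to a unique finite-energy solution $u_\infty$ of the Dirichlet billiard, with the estimates (\ref{rate}) for any $j\ge0$ and $\eta>0$. In particular, $\psi=O(\rho^{-(d-1)/2}\ln\rho)\to0$ locally uniformly in $B$. The map $u\mapsto u_\infty$ is injective and preserves the Klein-Gordon product. If $B$ has finite volume, its range is dense in the energy space $H_0^1(B)\times L^2(B)$.
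\end{prop}

This establishes for exponential walls the vanishing found in \cite{KKN} for infinite ones.

\section{Examples}

We apply these results to the two billiards of \cite{IM13}.

\subsection{$9$-dimensional billiard in $D=11$ model}

Let $I_s$ run over the $120$ three-element subsets of $\{1,\dots,10\}$. Then $\lambda_s^2=2$, $q^2=1440$ and $M^2=2680/43$. Since $\sqrt{360}-\sqrt{2680/43}>11$, relation (\ref{van}) gives
\begin{equation}
\|\Psi\|_{L^2(H^9)}\le Ce^{-11\rho}
\end{equation}
for every square-integrable solution of the exact WDW equation. On each face of the billiard the profile obeys (\ref{law}) with $\nu=\sqrt{1340/43}\,\sinh\delta_s$.

If the $210$ magnetic branes of \cite{IM14} are added, then $N=340$, $\sum_s\lambda_s^2=660$ and $q^2=29160$. Now $q/2>85$ and $M<14$, so the bound becomes $Ce^{-71\rho}$.

\subsection{$2$-dimensional billiard in $D=4$ model}

For three $2$-forms with $I_s=\{s\}$, $s=1,2,3$, the billiard is Chitre's triangle. Here $\lambda_s^2=1/2$, $q^2=3/2$ and $M=q/2=\sqrt{3/8}$. In (\ref{law}) we have $\nu=\frac{\sqrt3}2\sinh\delta_s$. Relation (\ref{th}) reads
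\[
\Psi=e^{iQ_s\Phi^s}\rho\,e^{-M\rho(\cosh r_U-1)}f ,
\]
where $r_U$ is the distance from the isotropic point $\gamma_0\in B$.

Every regular wave function therefore vanishes at all points of $B$ other than $\gamma_0$. At $\gamma_0$ we have $|\Psi|\sim\rho|f_\infty(\gamma_0)|$ whenever $f_\infty(\gamma_0)\ne0$, which is the generic case. Proposition 2 also gives
\begin{equation}
\Psi\to\frac{2\pi}M\,e^{iQ_s\Phi^s}f_\infty(\gamma_0)\,\delta_{\gamma_0}
\end{equation}
in the sense of distributions, where $\delta_{\gamma_0}$ is the Dirac measure. So the localization noticed in \cite{I16} for billiard modes holds for exact solutions, with $f_\infty$ in place of an eigenfunction.

\section{Conclusions}

We have determined the behavior near the singularity of solutions to the WDW equation with finitely many exponential walls. For the semi-quantum equation the Dirichlet billiard is the true limit, with an $L^2$ error $O(\rho^{-1+\eta})$.

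For the conformally covariant equation the billiard gives the correct leading term for the decaying modes, but not for the growing ones. The growing profile obeys the reflection law (\ref{law}), which no Dirichlet eigenfunction satisfies. The vanishing of the wave function nevertheless holds for exact solutions, precisely at those points of the billiard where $\theta<0$. In the $D=11$ examples it holds for all square-integrable solutions.

We have not treated the case $A>0$, which does not arise in the model of Section 2, nor additional curvature terms such as those of \cite{I16} or of the Bianchi-IX model. For $A=0$ and finite volume we have shown that billiard solutions are approximated arbitrarily well by exact ones, but not that each of them is attained.

\end{document}
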